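\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\I{\mathbf{I}}
\def\M{\mathbf{M}}
\def\U{\mathbf{U}}
\def\X{\mathbf{X}}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\cc{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A Short Proof of the Stability Theorem]{Sums of Products \\ of Non-Hermitian Random Matrices: \\ A Short Proof of the Stability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
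K\"osters and Tikhomirov showed that a product $\X_n^{(0)}(\X_n^{(1)})^{-1}\cdots(\X_n^{(l)})^{-1}$ of independent random matrices with independent entries has the same limiting eigenvalue distribution as the sum of $m$ independent products of this form, divided by $m^{(l+1)/2}$. We give a short, self-contained proof of this theorem under the original moment assumptions.

After clearing denominators, the characteristic polynomial is a linear combination of products of minors. Its second moment is found by counting, and stability follows from the multinomial theorem. A row-by-row argument based on Chebyshev's inequality shows that the second moment gives the typical size. No Hermitization, Gaussian comparison or asymptotic freeness is needed.
\end{abstract}

\keywords{non-Hermitian random matrices; limiting spectral distributions; stable distributions; random determinants}

\maketitle

\section{Introduction and Summary}

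The circular law has been extended in many ways to matrices built from several independent random matrices; see e.g.\ \cite{Bo,GKT} and the survey \cite{BC}. \textsc{K\"osters} and \textsc{Tikhomirov} \cite{KT} found a family of products whose limiting eigenvalue distributions are \emph{stable} under the addition of independent copies. Our purpose is to give an elementary proof of their result.

We work with independent $n\times n$ matrices
\begin{equation}\label{eq:GG}
\X_n^{(i)}=\big(\tfrac1{\sqrt n}X_{jk}^{(i)}\big)_{j,k=1,\dots,n},
\end{equation}
where the $X_{jk}^{(i)}$ are independent real or complex random variables with
\begin{equation}\label{eq:moments}
\ee X_{jk}^{(i)}=0,\qquad \ee|X_{jk}^{(i)}|^2=1,\qquad
\lim_{a\to\infty}\sup_{i,j,k}\ee\big(|X_{jk}^{(i)}|^2\,\mathbf 1_{\{|X_{jk}^{(i)}|\ge a\}}\big)=0 .
\end{equation}
As in \cite{KT}, we call them \emph{Girko--Ginibre matrices}. The entries may be discrete and need not be identically distributed. The further condition $\ee (X_{jk}^{(i)})^2=0$, imposed in \cite{KT} in the complex case, will not be needed.

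The \emph{eigenvalue distribution} of a matrix $\F_n$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu(\F_n):=\frac1n\sum_j\delta_{\lambda_j}$. For a function $\rho:(0,1)\to(0,\infty)$, let $\mu_\rho$ be the distribution of $\rho(T)e^{2\pi\mathrm i\Theta}$, where $T$ and $\Theta$ are independent and uniform on $(0,1)$. The following is the main result of \cite{KT} (Theorem~1.3 there).

\begin{theorem}\label{thm:main}
Fix $m\ge1$ and $l\ge0$. Let $\X_n^{(q,r)}$, $1\le q\le m$, $0\le r\le l$, be independent Girko--Ginibre matrices, and put
\begin{equation}\label{eq:F}
\F_n:=m^{-(l+1)/2}\sum_{q=1}^m\X_n^{(q,0)}(\X_n^{(q,1)})^{-1}\cdots(\X_n^{(q,l)})^{-1}.
\end{equation}
Then $\F_n$ is defined with probability $1-o(1)$, and $\mu(\F_n)\to\mu_\rho$ weakly in probability, where
\begin{equation}\label{eq:rho}
\rho(t):=\sqrt{(1-t)/t^{l}} .
\end{equation}
In particular, the limit is the same for the rescaled sum as for a single product. It equals $\mathcal H(\sigma_s(\frac2{l+1}))$, the rotation-invariant distribution associated with the symmetric $\boxplus$-stable distribution of index $\frac2{l+1}$ (see Section~\ref{sub:stable}).
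\end{theorem}

\begin{examples}
(a) For $l=0$, $\mu_\rho$ is uniform on the unit disk. This is the circular law; see \cite{GT,TV10}.

(b) For $l=1$, $\mu_\rho$ has the density $\pi^{-1}(1+|z|^2)^{-2}$. For $m=1$ this is the spherical law \cite{Bo}. The case $m>1$ is due to \textsc{Tikhomirov} and \textsc{Timushev}; see \cite[Examples~1.2]{KT}.
\end{examples}

The proof in \cite{KT} rests on the framework of \cite{GKT}. It passes to singular values, regularizes the inverses, interpolates to Gaussian entries and applies asymptotic freeness. It also needs bounds for both the smallest and the moderately small singular values. We instead write $\det(z\I-\F_n)=P_z/Q$ with polynomials $P_z$ and $Q$ in the matrix entries, compute their second moments exactly, and show that each polynomial is typically within a factor $e^{o(n)}$ of its $L^2$-norm. Of the tools just listed, only a crude bound for the smallest singular value remains, and we prove it in the appendix. The only non-elementary result used to establish convergence is the Kolmogorov--Rogozin inequality.

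Let us indicate the related work and the origin of our tools. The closest in method is the paper of \textsc{Han} and \textsc{Song} \cite{HanSong}, who obtain limiting eigenvalue distributions by comparing a determinant with its second moment. They treat a single matrix with a variance profile, under a condition on the entries which excludes atoms. Their comparison combines a fourth moment bound, a concentration inequality and an approximation of the entry distribution. For polynomials in several matrices, without inverses, there are general results for Gaussian entries or entries with bounded densities \cite{Han1,CKMYZ,Han2}. These results do not contain Theorem~\ref{thm:main}.

Exposing a determinant row by row is a standard technique (see e.g.\ \cite{TV06}), and \textsc{Chen} \cite{Chen} bounds accumulated logarithmic losses in this way for permanents. The step which appears to be new here is the adaptive choice of the next row in Lemma~\ref{lem:row}. It rests on a form of the Pauli exclusion principle (cf.\ \cite{Coleman}). Our second moment calculation is akin to those in \cite{FK,MSS}. Radial distributions are read off from the coefficients of random polynomials in \cite{KZ}, and such polynomials are related to the stable distributions of \cite{KT} in \cite{COR}.

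Section~\ref{sec:background} fixes notation, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Two standard lemmas are proved in Section~\ref{sec:appendix}. In Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, we extend the argument to other patterns of factors and inverses. We do not treat the supplementary results of \cite{KT} on singular values or on products with repeated factors.

\section{Background}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\log^-t:=\max(0,-\log t)$.

\subsection{Identities for Minors}
For index sets with $|I|=|J|$, let $\A[I,J]$ be the \emph{minor} of $\A$ with rows $I$ and columns $J$. The empty minor is $1$. We use the formulas of Cauchy--Binet, Jacobi and Laplace:
\begin{gather}
(\A\B)[I,J]=\sum_K\A[I,K]\,\B[K,J],\qquad
\A^{-1}[I,J]\,\det\A=\pm\A[J^c,I^c],\label{eq:CB}\\
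\det(z\I+\A_1+\dots+\A_m)=\sum\pm z^{n-k}\prod_{q=1}^m\A_q[I_q,J_q].\label{eq:Laplace}
\end{gather}
The last sum runs over all $k$, all $k$-element subsets of $\{1,\dots,n\}$, and all pairs $(I_q)$, $(J_q)$ of ordered partitions of this subset with $|I_q|=|J_q|$. Empty parts are allowed. All signs depend only on the index sets.

\subsection{Minor Polynomials}
Let $x^{(1)},\dots,x^{(L)}$ be matrices of indeterminates, each with $n$ columns and at most $n$ rows. A \emph{minor polynomial} is a complex linear combination of products
\begin{equation}\label{eq:product}
x^{(1)}[I_1,J_1]\cdots x^{(L)}[I_L,J_L].
\end{equation}
Substituting numbers for one row gives a minor polynomial in the remaining rows, as one sees by expanding along that row.

We equip polynomials with the inner product in which the monomials are orthonormal, and write $\|\cdot\|_2$ for the norm. The product \eqref{eq:product} consists of $|I_1|!\cdots|I_L|!$ monomials with coefficients $\pm1$, and different products have no monomial in common. Since no variable occurs twice in a monomial, every minor polynomial $f$ satisfies
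\begin{equation}\label{eq:L2}
\ee|f(X)|^2=\|f\|_2^2
\end{equation}
whenever the entries of $X=(X_{jk}^{(i)})$ are independent with mean $0$ and variance $1$.

\subsection{The Limiting Distribution}\label{sub:stable}
The \emph{logarithmic potential} of a probability measure $\mu$ is $U_\mu(z):=\int\log|z-\lambda|\,d\mu(\lambda)$. Thus $U_{\mu(\F_n)}(z)=\frac1n\log|\det(z\I-\F_n)|$. If $\log\rho$ is integrable, averaging over circles gives
\begin{equation}\label{eq:potential}
U_{\mu_\rho}(z)=\int_0^1\log\max(|z|,\rho(t))\,dt .
\end{equation}

The last sentence of Theorem~\ref{thm:main} is a matter of unwinding definitions. For a symmetric distribution $\nu$, let $S$ be the $S$-transform of its image under $x\mapsto x^2$. It is related to the $S$-transform of $\nu$ by $S(w)=\frac{w}{1+w}S_\nu(w)^2$; see \cite{AP}. The measure $\mathcal H(\nu)$ of \cite{KT}, which goes back to \cite{HL,HS}, is rotation-invariant and gives mass $1-t$ to the disk of radius $S(-t)^{-1/2}$, for $0<t<1$. The distribution $\nu=\sigma_s(\alpha)$ is specified by $S_\nu(w)=w^{1/\alpha-1}b^{-1/\alpha}$ with $b=e^{\mathrm i\pi(\alpha/2-1)}$; see \cite[Section~2.3]{KT}. For $\alpha=\frac2{l+1}$ we have $b^{l+1}=(-1)^l$, so $S(w)=(-w)^l/(1+w)$. Hence $S(-t)^{-1/2}$ is the decreasing function \eqref{eq:rho}, and $\mathcal H(\sigma_s(\frac2{l+1}))=\mu_\rho$.

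\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}
Let $x=(x^{(q,r)})$ consist of $L=m(l+1)$ square matrices of indeterminates, and let $X$ be the corresponding array of unnormalized random entries. Put
$$
\A_q:=x^{(q,0)}(x^{(q,1)})^{-1}\cdots(x^{(q,l)})^{-1},\qquad \theta:=n^{(l-1)/2}m^{-(l+1)/2},
$$
$$
Q(x):=\prod_{q=1}^m\prod_{r=1}^l\det x^{(q,r)},\qquad
P_z(x):=Q(x)\det\Big(z\I-\theta\sum_{q=1}^m\A_q\Big).
$$
Then $\det(z\I-\F_n)=P_z(X)/Q(X)$. Given $\beta>0$ and a polynomial $f$, define
$$
f^*(x):=\max\big\{|f(y)|:\text{each entry of $y-x$ has modulus at most $n^{-\beta}$}\big\}.
$$
Fix $z\ne0$. The theorem will follow from three propositions.

\begin{proposition}[Second Moment]\label{prop:A}
$P_z$ and $Q$ are nonzero minor polynomials, and $\frac1n\log(\|P_z\|_2/\|Q\|_2)\to U_{\mu_\rho}(z)$.
\end{proposition}

\begin{proposition}[Lower Bound]\label{prop:B}
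For fixed $L$ and $\beta$, we have
$$
\ee\log^-\frac{f^*(X)}{\|f\|_2}=o(n),
$$
uniformly over all nonzero minor polynomials $f$ in $L$ matrices.
\end{proposition}

\begin{proposition}[Small Perturbations]\label{prop:C}
There is $\beta>0$ such that, with probability $1-o(1)$, $\F_n$ is defined and $f^*(X)\le e^{L}|f(X)|$ for $f=P_z$ and $f=Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=P_z$ or $f=Q$. By \eqref{eq:L2} and Markov's inequality, $|f(X)|\le n\|f\|_2$ with probability $1-o(1)$. Propositions \ref{prop:B} and \ref{prop:C} give $\frac1n\log^-(|f(X)|/\|f\|_2)\to0$ in probability. Hence $\frac1n\log(|f(X)|/\|f\|_2)\to0$ in probability, and by Proposition~\ref{prop:A},
$$
\tfrac1n\log|\det(z\I-\F_n)|=\tfrac1n\log\frac{\|P_z\|_2}{\|Q\|_2}+o_P(1)\longrightarrow U_{\mu_\rho}(z).
$$
This holds for every $z\ne0$, so Lemma~\ref{lem:potential} yields $\mu(\F_n)\to\mu_\rho$.
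\end{proof}

\subsection{On the Second Moment}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Clearly $Q$ is a minor polynomial with $\|Q\|_2^2=n!^{ml}$. For $|I|=|J|=k$, the identities \eqref{eq:CB} give, with $K_{l+1}:=J$,
\begin{equation}\label{eq:chain}
\A_q[I,J]\prod_{r=1}^l\det x^{(q,r)}
=\sum_{K_1,\dots,K_l}\pm\,x^{(q,0)}[I,K_1]\prod_{r=1}^lx^{(q,r)}[K_{r+1}^c,K_r^c].
\end{equation}
The right-hand side has squared norm $\binom nk^lk!\,(n-k)!^l=n!^l\,k!^{1-l}$.

Inserting \eqref{eq:chain} into \eqref{eq:Laplace} shows that $P_z$ is a minor polynomial. Each product of minors in this expansion determines all the index sets, so it occurs only once. For given sizes $\mathbf k=(k_1,\dots,k_m)$ with sum $k$, there are $\binom nk\binom k{\mathbf k}^2$ terms in \eqref{eq:Laplace}, where $\binom k{\mathbf k}$ is the multinomial coefficient. Therefore
\begin{align}
\frac{\|P_z\|_2^2}{\|Q\|_2^2}
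&=\sum_{k=0}^n|z|^{2(n-k)}\theta^{2k}\binom nk\sum_{\mathbf k}\binom k{\mathbf k}^2\prod_{q=1}^mk_q!^{1-l}\notag\\
&=\sum_{k=0}^n|z|^{2(n-k)}\,\rho_{n,1}^2\cdots\rho_{n,k}^2\;\kappa_k,\label{eq:exact}
\end{align}
where
$$
\rho_{n,j}^2:=\frac{1-(j-1)/n}{(j/n)^l},\qquad
\kappa_k:=\sum_{\mathbf k}\bigg(m^{-k}\binom k{\mathbf k}\bigg)^{l+1}.
$$
The number $m$ enters only through $\kappa_k$. By the multinomial theorem, the numbers $m^{-k}\binom k{\mathbf k}$ sum to $1$, and there are at most $(n+1)^m$ of them. Thus $(n+1)^{-ml}\le\kappa_k\le1$. This is the reason for stability.

Up to a factor polynomial in $n$, the sum \eqref{eq:exact} therefore equals
$$
\max_k|z|^{2(n-k)}\rho_{n,1}^2\cdots\rho_{n,k}^2=\prod_{j=1}^n\max(|z|,\rho_{n,j})^2,
$$
where we used that $\rho_{n,j}$ decreases in $j$. The functions $t\mapsto\log\rho_{n,\lceil nt\rceil}$ converge to $\log\rho(t)$ on $(0,1)$ and are dominated by $|\log(1-t)|+l|\log t|$. The claim follows from \eqref{eq:potential} by dominated convergence.
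\end{proof}

\subsection{On the Lower Bound}
We substitute the random rows into $f$ one at a time, and show that the norm of the remaining polynomial rarely drops by much. The first lemma selects the next row.

\begin{lemma}\label{lem:row}
Let $f$ be a minor polynomial with $\|f\|_2=1$, and let $x$ be one of its matrices, with $N\ge1$ rows. Then there is a row $j$ such that, writing $f=a_0+\sum_{k=1}^nx_{jk}a_k$ with polynomials $a_k$ in the other variables, we have
\begin{equation}\label{eq:flat}
\Big\|\sum_{k=1}^nu_ka_k\Big\|_2^2\le\frac{|u|^2}N\qquad\text{for all }u\in\cc^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\sum_If_I$, where $f_I$ collects the products in which the minor of $x$ has row set $I$. For $j\in I$, the polynomial $f_I$ is linear in row $j$. Let $f_{I,j}(u)$ be the result of substituting $u$ for this row. We claim that
\begin{equation}\label{eq:Pauli}
\|f_{I,j}(u)\|_2^2\le\|f_I\|_2^2\,/\,|I|\qquad\text{for }|u|=1 .
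\end{equation}
For $u=e_1$, this holds because at most a fraction $1/|I|$ of the monomials of a minor $x[I,J]$ contain $x_{j1}$. In general, write $u=e_1\U$ with $\U$ unitary, and apply this special case to $f_I(x\U)$. By Cauchy--Binet, this is again a minor polynomial with row set $I$. The substitution $x\mapsto x\U$ preserves the norms on both sides, by \eqref{eq:L2} with standard complex Gaussian entries. This proves \eqref{eq:Pauli}.

For any row $j$ we have $\sum_ku_ka_k=\sum_{I\ni j}f_{I,j}(u)$. The summands involve different sets of rows and are therefore orthogonal. So the left-hand side of \eqref{eq:flat} is at most $p_j|u|^2$, where $p_j:=\sum_{I\ni j}\|f_I\|_2^2/|I|$. Since $\sum_jp_j=\sum_{I\ne\emptyset}\|f_I\|_2^2\le1$, some $p_j$ is at most $1/N$.
\end{proof}

For the row just chosen, put $f_y:=a_0+\sum_{k=1}^ny_ka_k$ for $y\in\cc^n$. Let $\xi=(\xi_1,\dots,\xi_n)$ be the corresponding row of $X$. Among the vectors
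$$
\xi,\quad\xi+n^{-\beta}e_1,\quad\dots,\quad\xi+n^{-\beta}e_n,
$$
let $\hat\xi$ be the first which maximizes $\|f_y\|_2$, and put $M:=\|f_{\hat\xi}\|_2$.

\begin{lemma}\label{lem:step}
We have $M>0$. Moreover, for $0<\eta\le\frac14$ and $n\ge2$,
$$
\ee\log^-M\le2\eta+\frac{C\log n}N,
$$
where $C$ depends only on $\eta$, $\beta$ and the rate of convergence in \eqref{eq:moments}.
\end{lemma}

\begin{proof}
We have $\sum_{k=0}^n\|a_k\|_2^2=1$. By \eqref{eq:flat} and its adjoint form, $\|a_k\|_2^2\le1/N$ for $k\ge1$, and $\sum_{k\ge1}|\langle h,a_k\rangle|^2\le\|h\|_2^2/N$ for every polynomial $h$.

By \eqref{eq:moments}, we may choose $\tau\ge1$ with $\ee\min(|X_{jk}^{(i)}|^2,\tau)\ge1-\eta$ for all entries. With $\xi_0:=1$, we have $M^2\ge\|f_\xi\|_2^2\ge D+R$, where
$$
D:=\sum_{k=0}^n\min(|\xi_k|^2,\tau)\|a_k\|_2^2,\qquad
R:=2\re\sum_{0\le i<k\le n}\xi_i\overline{\xi_k}\,\langle a_i,a_k\rangle .
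$$
Here $\ee D\ge1-\eta$ and $\Var D\le\tau\sum_{k\ge1}\|a_k\|_2^4\le\tau/N$. The variables $\xi_i\overline{\xi_k}$, $i<k$, are centered and orthonormal. Hence $\ee R=0$ and $\ee R^2\le4\sum_{i\ge0}\sum_{k\ge1}|\langle a_i,a_k\rangle|^2\le4/N$. By Chebyshev's inequality,
\begin{equation}\label{eq:Chebyshev}
\pp(M^2<1-2\eta)\le\frac{2\tau+8}{\eta^2N}.
\end{equation}
Outside this event, $\log^-M\le2\eta$.

On this event we use a deterministic bound. By the definition of $M$ and the triangle inequality, $\|a_k\|_2\le2n^\beta M$ for $k\ge1$, and $\|a_0\|_2\le M+\sum_{k\ge1}|\xi_k|\|a_k\|_2$. Thus
$$
1\le\sum_{k=0}^n\|a_k\|_2\le3n^\beta MW,\qquad W:=\sum_{k=1}^n(1+|\xi_k|).
$$
It follows that $M>0$ and $\log^-M\le\log(3n^\beta W)\le\log(3n^{\beta+2})+W/n^2$. Since $\ee W/n^2\le2/n\le2/N$, the lemma follows from \eqref{eq:Chebyshev}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
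Let the matrices have $N_1,\dots,N_L\le n$ rows. We show by induction on $N_1+\dots+N_L$ that
\begin{equation}\label{eq:induction}
\ee\log^-\frac{f^*(X)}{\|f\|_2}\le\sum_{i=1}^L\sum_{N=1}^{N_i}\Big(2\eta+\frac{C\log n}N\Big).
\end{equation}
If there are no rows, $f$ is constant and both sides vanish. Otherwise, normalize so that $\|f\|_2=1$, and apply the two lemmas to a matrix with $N_i\ge1$. Let $X'$ denote the rows of $X$ other than $\xi$. Since $f^*(X)\ge(f_{\hat\xi})^*(X')$,
$$
\log^-f^*(X)\le\log^-M+\log^-\frac{(f_{\hat\xi})^*(X')}{\|f_{\hat\xi}\|_2}.
$$
Lemma~\ref{lem:step} bounds the expectation of the first term. The induction hypothesis, applied conditionally on $\xi$, bounds that of the second. This proves \eqref{eq:induction}. Its right-hand side is at most $2L\eta n+O(\log^2n)$, and $\eta$ is arbitrarily small.
\end{proof}

\subsection{On Small Perturbations}
Call a sequence of random matrices \emph{tame} if, for some $a$, they are defined and have norm at most $n^a$ with probability $1-o(1)$. Sums and products of tame matrices are tame. Girko--Ginibre matrices $\X_n$ are tame, since $\ee\|\X_n\|^2\le n$. By Lemma~\ref{lem:lsv}, applied conditionally on $\M_n$,
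\begin{equation}\label{eq:tame}
(\X_n+\M_n)^{-1}\text{ is tame if $\M_n$ is tame and independent of $\X_n$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:C}]
By \eqref{eq:tame}, all $(\X_n^{(q,r)})^{-1}$ are tame. We may write
$$
\F_n-z\I=\X_n^{(1,0)}\B+\C=(\X_n^{(1,0)}+\C\B^{-1})\B,
$$
where $\B^{-1}$ and $\C$ are tame and do not involve $\X_n^{(1,0)}$. Hence $(\F_n-z\I)^{-1}$ is tame as well. So for some $a\ge1$, with probability $1-o(1)$, the matrices $\X_n^{(q,r)}$, their inverses and $(\F_n-z\I)^{-1}$ all have norm at most $n^a$.

On this event, change each entry of $X$ by at most $n^{-\beta}$, where $\beta:=(l+3)a+3$. In norm, each $\X_n^{(q,r)}$ changes by at most $n^{1-\beta}$, and its inverse by at most $2n^{2a+1-\beta}$. Thus $\F_n$ changes by $O(n^{(l+2)a+1-\beta})=O(n^{-a-2})$. If $\G$ is one of the matrices $\X_n^{(q,r)}$ or $\F_n-z\I$, its change $\E$ therefore satisfies $\|\G^{-1}\E\|\le1/n$ for large $n$, and
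$$
|\det(\G+\E)|\le(1+\tfrac1n)^n|\det\G|\le e\,|\det\G| .
$$
Up to constant factors, $P_z$ and $Q$ are products of at most $L$ such determinants.
\end{proof}

\section{A General Limit Theorem for Sums of Products}\label{sec:general}

The same argument proves the universality result \cite[Proposition~1.1]{KT}, with an explicit limit.

\begin{theorem}\label{thm:general}
Let $\F_n$ be a sum of $m$ products, without rescaling. Suppose that each product consists of $p\ge0$ Girko--Ginibre matrices and $l\ge0$ inverses of such matrices, in any fixed order, where $p+l\ge1$ and all factors are independent. Then $\mu(\F_n)\to\mu_\rho$ weakly in probability, where
$$
\rho(t)^2=m^{l+1}\,\frac{1-t}{t^l}\Big(1-\frac tm\Big)^{p-1}.
$$
\end{theorem}

\begin{proof}
Let $Q$ be the product of the determinants of the inverted matrices, and define $P_z$ as before, now with $\theta=n^{(l-p)/2}$. Proposition~\ref{prop:B} applies as it stands.

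For Proposition~\ref{prop:C} we need only show that $(\F_n-z\I)^{-1}$ is tame for $z\ne0$, and then enlarge $\beta$. We use induction on $m$, starting from the empty sum. Write $\F_n-z\I=\A\X^{\pm1}\B+\C$, where $\A,\B,\C$ and their inverses are tame and independent of $\X$. Then apply \eqref{eq:tame} to one of the following factorizations, also used in \cite{KT}:
$$
\A\X\B+\C=\A(\X+\A^{-1}\C\B^{-1})\B,\qquad
\A\X^{-1}\B+\C=\A\X^{-1}(\X+\B\C^{-1}\A)\A^{-1}\C .
$$

It remains to adapt Proposition~\ref{prop:A}. Put $(n)_k:=n!/(n-k)!$. The analogue of \eqref{eq:chain} has squared norm $\binom nk^{p+l-1}k!^p(n-k)!^l=n!^l(n)_k^{p-1}k!^{1-l}$, whence
$$
\frac{\|P_z\|_2^2}{\|Q\|_2^2}=\sum_{k=0}^n|z|^{2(n-k)}n^{(l-p)k}(n)_k\,k!\sum_{\mathbf k}\prod_{q=1}^m(n)_{k_q}^{p-1}k_q!^{-l-1}.
$$
If $k_1\ge k_2+2$, moving one unit from $k_1$ to $k_2$ multiplies the last product by
$$
\Big(\frac{n-k_2}{n-k_1+1}\Big)^{p-1}\Big(\frac{k_1}{k_2+1}\Big)^{l+1}\ge\frac{k_1(n+1-k_1)}{(k_2+1)(n-k_2)}\ge1,
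$$
because $k_2+1\le k_1\le n-k_2$. So the product is largest when the $k_q$ differ by at most $1$. Consequently \eqref{eq:exact} holds with some $1\le\kappa_k\le(n+1)^m$ and
$$
\rho_{n,j}^2=\Big(1-\frac{j-1}n\Big)\frac jn\Big(1-\frac{i-1}n\Big)^{p-1}\Big(\frac in\Big)^{-l-1},\qquad i:=\lceil j/m\rceil .
$$
By dominated convergence, $\log\rho_{n,\lceil nt\rceil}\to\log\rho(t)$ in $L^1(0,1)$. Therefore
$$
\frac1n\log\frac{\|P_z\|_2}{\|Q\|_2}\longrightarrow\max_{0\le y\le1}\Big((1-y)\log|z|+\int_0^y\log\rho(t)\,dt\Big).
$$
As $\rho$ is non-increasing, this maximum equals \eqref{eq:potential}.
\end{proof}

\begin{remark}
For $m\ge2$, the function $\rho$ is a constant multiple of its counterpart for $m=1$ exactly when $p=1$. This recovers the observation in \cite{KT} that these are the only stable cases.
\end{remark}

\section{Appendix: Auxiliary Results}\label{sec:appendix}

Both lemmas in this section are known. We include the proofs to keep the paper self-contained.

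\subsection{Convergence of Logarithmic Potentials}
The following is a variant of the replacement principle of \cite{TV10}; see also \cite{BC,KZ}.

\begin{lemma}\label{lem:potential}
Let $\mu_n$ be random eigenvalue distributions, and let $\mu$ be a probability measure with $\int\log(1+|\lambda|)\,d\mu<\infty$. If $U_{\mu_n}(z)\to U_\mu(z)$ in probability for almost every $z$, then $\mu_n\to\mu$ weakly in probability.
\end{lemma}

\begin{proof}
By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, $U_{\mu_n}\to U_\mu$ almost everywhere. Fix such an outcome and a disk $\mathbb D$. The functions $z\mapsto\log|z-\lambda|-\log(1+|\lambda|)$ are bounded in $L^2(\mathbb D)$, uniformly in $\lambda\in\cc$. Hence $U_{\mu_n}-c_n$ is bounded in $L^2(\mathbb D)$, where $c_n:=\int\log(1+|\lambda|)\,d\mu_n$. Since $U_\mu$ is finite almost everywhere, Fatou's lemma shows that $(c_n)$ is bounded. Thus $U_{\mu_n}$ is bounded in $L^2(\mathbb D)$ and converges to $U_\mu$ in $L^1(\mathbb D)$. Taking distributional Laplacians gives $\mu_n\to\mu$ vaguely, and hence weakly, $\mu$ being a probability measure.
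\end{proof}

\subsection{A Bound on the Smallest Singular Value}
We use the Kolmogorov--Rogozin inequality \cite{Esseen}: if $Y_1,\dots,Y_h$ are independent real random variables, $r>0$, and $\mathcal L(Y):=\sup_y\pp(|Y-y|\le r)$, then
$$
\mathcal L(Y_1+\dots+Y_h)\le C_0\Big(\sum_{k=1}^h(1-\mathcal L(Y_k))\Big)^{-1/2}
$$
with an absolute constant $C_0$. The proof below is a crude form of the argument of \textsc{Rudelson} and \textsc{Vershynin} \cite{RV}; compare \cite[Appendix~A]{BC} and \cite{GT}. We write $s_{\min}$ for the smallest singular value.

\begin{lemma}\label{lem:lsv}
Let $\X_n$ be Girko--Ginibre matrices. For every $b>0$ there is $a>0$ such that $\pp(s_{\min}(\X_n+\M)\le n^{-a})\to0$, uniformly over deterministic matrices $\M$ with $\|\M\|\le n^b$.
\end{lemma}

\begin{proof}
Put $\G:=\sqrt n(\X_n+\M)$, so that $\|\G\|\le n^{b+2}$ with probability $1-o(1)$. Let $\delta:=n^{-b-4}$ and $h:=\lceil n^{3/4}\rceil$. Call a vector \emph{spread} if at least $h$ of its coordinates have modulus at least $\delta$.

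\emph{Small ball estimates.}
For an entry $X_{jk}$ and $|\omega|=1$, one of $\re(\omega X_{jk})$ and $\im(\omega X_{jk})$ has variance at least $\frac12$. There is $c\in(0,1)$ such that $\pp(|Y-y|\le c)\le1-c$ for all variables $Y$ selected in this way and all $y\in\mathbb R$. Indeed, otherwise some sequence $Y_i-y_i$ would tend to $0$ in probability. Then $(y_i)$ would be bounded, and by \eqref{eq:moments} the convergence would hold in $L^2$, contradicting $\Var Y_i\ge\frac12$. Consequently, for deterministic $v\ne0$,
\begin{align}
\pp\big(|(\G v)_j|\le c\max_k|v_k|\big)&\le1-c,\label{eq:sb1}\\
\pp\big(|(\G v)_j|\le c\delta\big)&\le C/\sqrt h\qquad\text{if $v$ is spread.}\label{eq:sb2}
\end{align}
For \eqref{eq:sb1}, condition on all entries but one. For \eqref{eq:sb2}, apply the Kolmogorov--Rogozin inequality with $r=c\delta$ to the real or the imaginary part, whichever is selected for at least $h/2$ of the large coordinates.

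\emph{Almost null vectors are spread.}
Let $\mathcal E$ be the following event: every unit vector $v$ for which at least $n-1$ coordinates of $\G v$ have modulus at most $\delta$ is spread, and the same holds for $\G^T$. We claim that $\pp(\mathcal E)\to1$.

Suppose that $\|\G\|\le n^{b+2}$ and that $v$ is a counterexample for $\G$. Round the real and imaginary parts of its coordinates towards zero, to multiples of $\delta$. The resulting vector $w$ has fewer than $h$ nonzero coordinates, and $|v-w|\le\sqrt{2n}\,\delta$. For large $n$, we have $\max_k|w_k|\ge\frac12n^{-1/2}$, and $n-1$ coordinates of $\G w$ have modulus at most $2n^{-3/2}\le c\max_k|w_k|$. For fixed $w$, this has probability at most $n(1-c)^{n-1}$, by \eqref{eq:sb1} and the independence of the rows. There are at most $(9n/\delta^2)^h=e^{o(n)}$ possible vectors $w$. The same argument applies to $\G^T$, and the claim follows.

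\emph{Conclusion.}
For each $j$, choose a unit vector $v^{(j)}$, depending measurably on the rows other than the $j$th, with $(\G v^{(j)})_i=0$ for all $i\ne j$. On $\mathcal E$, each $v^{(j)}$ is spread. If in addition $s_{\min}(\G)\le c\delta^2$, there is a unit vector $u$ with $|\G^Tu|\le c\delta^2$, and $u$ is spread too. Since
$$
|u_j|\,|(\G v^{(j)})_j|=|u^T\G v^{(j)}|\le c\delta^2,
$$
we then have $|(\G v^{(j)})_j|\le c\delta$ for at least $h$ indices $j$. By Markov's inequality and \eqref{eq:sb2}, applied conditionally on the other rows,
$$
\pp\big(\mathcal E,\ s_{\min}(\G)\le c\delta^2\big)\le\frac1h\sum_{j=1}^n\pp\big(v^{(j)}\text{ is spread},\ |(\G v^{(j)})_j|\le c\delta\big)\le\frac{Cn}{h^{3/2}}\to0 .
$$
Thus $a=2b+9$ will do.
\end{proof}

\end{document}
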